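\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\coll}{\mathrm{Coll}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Triangles, cubes, and Vitali sets\footnote{2020 AMS subject classification 03E35, 03E25, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zapletal's theorem that in a balanced extension of the Solovay model, a given finite union of slim linear hypergraphs is countably chromatic, while there is neither a Vitali set nor a complete countable section for $\mathbb{E}_1$.
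\end{abstract}

\section{Introduction}

Ceder \cite{ceder} used the Axiom of Choice to divide the plane into countably many sets, none of which contains the vertices of an equilateral triangle. Geometric set theory \cite{gst} makes it possible to compare such uses of choice over the base theory ZF+DC. Zapletal \cite{z:vitali} showed that Ceder's decomposition does not yield a Vitali set. His result covers the following class of hypergraphs.

\begin{definition}
Let $\langle X,+\rangle$ be a standard Borel abelian group. Suppose that $g_0,g_1,g_2\colon X\to X$ are Borel homomorphisms which are injective, as are their three pairwise sums. The associated \emph{slim linear hypergraph} consists of the three-element sets which can be listed as $\{y_0,y_1,y_2\}$ with $g_0(y_0)+g_1(y_1)+g_2(y_2)=0$.
\end{definition}

\begin{example}
Equilateral triangles in $\mathbb{C}$ form a slim linear hypergraph, with the equation $y_0+\zeta y_1+\zeta^2y_2=0$ for $\zeta=e^{2\pi i/3}$.
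\end{example}

\begin{theorem}[Zapletal {\cite[Theorem 1.4]{z:vitali}}]
\label{maintheorem}
For every finite union $\Gamma$ of slim linear hypergraphs on a standard Borel abelian group $X$, the choiceless Solovay model has a balanced forcing extension in which
\begin{enumerate}
\item ZF+DC is true and the chromatic number of $\Gamma$ is countable;
\item no Vitali set exists;
\item $\mathbb{E}_1$ has no complete countable section.
\end{enumerate}
\end{theorem}

\begin{corollary}
If an inaccessible cardinal is consistent with ZFC, then ZF+DC together with Ceder's decomposition does not prove that a Vitali set exists.
\end{corollary}

\noindent The purpose of this paper is to prove Theorem~\ref{maintheorem} by simpler means. For item (2), the original proof establishes Ramsey-type chain conditions for two kinds of finite condition posets, iterates these posets $\gw_1$ times, and then applies an iteration theorem and the theorem on Ramsey control from \cite[Section 11.6]{gst}. For item (3), it applies the theorem on nested balance \cite[Theorem 9.4.4]{gst}, which rests on the theory of choice-coherent sequences of models. The general theory of balanced forcing has since been streamlined \cite{z:independence}, but we know of no other proof of these two items.

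We replace all of this machinery by one Silver-like forcing and its fusion. The new point is that if $x$ is the generic real, then the extension already contains a total $\Gamma$-coloring which \emph{does not change under finite modifications of $x$}. No further forcing is needed to add it, and the combinatorial reason for its existence is a pigeonhole argument. Such a coloring decides which point a Vitali set selects from the class of $x$, and a finite modification of $x$ gives a contradiction. The tails of the same $x$ dispose of $\mathbb{E}_1$. Only textbook facts about forcing, Borel sets, and the Solovay model are used without proof.

Several ingredients come from earlier work. The coloring poset and its amalgamation argument, the $\Gamma$-closed subgroups, the graph on their cosets, and coloring by layers are all from \cite{z:vitali}; we prove what we need about them. The plans of using an invariant balanced condition against Vitali sets, and nested balanced conditions against $\mathbb{E}_1$, are from \cite[Sections 9.2 and 9.4]{gst}. There the invariant condition is found by compactness, which is not available for triangles; see \cite[Theorem 1.6]{z:vitali} and \cite[Example 5.6]{kz}. Our auxiliary forcing is a countable product of the $\mathbb{E}_0$-forcing \cite[Section 4.7.1]{z:idealized}. A longer product was recently used in \cite{z:bpi} to build an intersection model without Vitali sets. We do not treat the additional results of \cite{z:vitali}, such as those on the diagonal Hamming graph and on compactly balanced extensions.

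Section~\ref{freesection} contains the combinatorics. Section~\ref{cubesection} introduces the auxiliary forcing and constructs the invariant coloring. Section~\ref{posetsection} describes the balanced poset, and Section~\ref{finalsection} proves Theorem~\ref{maintheorem}.

Our notation is that of \cite{jech}. A $\Gamma$-\emph{coloring} is a function on a subset of $X$ with no monochromatic hyperedge. A \emph{Vitali set} meets each coset of $\mathbb{Q}$ in $\mathbb{R}$ exactly once. $\mathbb{E}_1$ is eventual equality on $\mathbb{R}^\gw$, and a \emph{complete countable section} meets each of its classes in a nonempty countable set. Elements of $2^\gw$ and $\mathbb{R}^\gw$ are also called reals. We regard $X$ as a Borel subset of $2^\gw$. All models considered contain codes for the group and the homomorphisms, and Borel objects are reinterpreted in larger models without comment.

\section{Free sets}
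\label{freesection}

Fix $X$ and $\Gamma$ as in Theorem~\ref{maintheorem}. Let $T$ be the finite set consisting of the triples $\langle g_0,g_1,g_2\rangle$ which define $\Gamma$ and all their permutations, and let $d=|T|$. Three distinct points $y_0,y_1,y_2$, in whatever order they are listed, form a hyperedge exactly when $g_0(y_0)+g_1(y_1)+g_2(y_2)=0$ for some triple in $T$. In particular, two points lie in at most $d$ common hyperedges.

\begin{definition}
A subgroup $A\subseteq X$ is \emph{$\Gamma$-closed} if $g_0^{-1}A=(g_0+g_1)^{-1}A=A$ for every triple in $T$. Points $y_0,y_1\in X$ are \emph{linked over $A$} if $g_0(y_0)+g_1(y_1)\in A$ for some triple in $T$. The cosets of $A$ other than $A$ itself are called \emph{proper}.
\end{definition}

\noindent Since the homomorphisms are injective, $\{0\}$ is $\Gamma$-closed, and every infinite set generates a $\Gamma$-closed group of the same cardinality. By injectivity and analytic absoluteness, $X\cap M$ is $\Gamma$-closed for every transitive model $M$ of ZFC.

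\begin{proposition}
\label{linkproposition}
Let $A$ be $\Gamma$-closed.
\begin{enumerate}
\item Being linked over $A$ is symmetric and depends only on the cosets of the two points. Each coset is linked to at most $d$ cosets.
\item A proper coset is linked neither to itself nor to $A$.
\item If one point of a hyperedge is in $A$, then the other two are linked over $A$. If two are in $A$, then so is the third.
\end{enumerate}
\end{proposition}

\begin{proof}
For each triple in $T$, the maps $g_0$, $g_1$, and $g_0+g_1$ induce injective endomorphisms of $X/A$. So the equation $g_0(a)+g_1(b)=0$ in $X/A$ determines $b$ from $a$, and it implies $a=0$ if $b=a$ or $b=0$. This gives (1) and (2). Item (3) follows from $g_2''A\subseteq A$ and (2).
\end{proof}

\begin{definition}
Let $A\subseteq B$ be $\Gamma$-closed. A set $F\subseteq X\setminus A$ is \emph{$A$-free} if it contains no hyperedge and no pair linked over $A$. A \emph{coloring of $B$ over $A$} is a function $h\colon B\setminus A\to\gw$ whose fibers are $A$-free.
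\end{definition}

\noindent Singletons outside $A$ are $A$-free, and so are increasing unions of $A$-free sets. Proposition~\ref{linkproposition} also shows the following.
\begin{itemize}
\item[$(*)$] If $F$ is $A$-free and $e\subseteq A\cup F$ is a hyperedge or a pair linked over $A$, then $e\subseteq A$.
\end{itemize}
We need two ways of putting free sets together. The first is the pigeonhole argument mentioned in the introduction; it uses the folklore bound on antichains of finite partial functions.

\begin{proposition}
\label{pigeonproposition}
Let $A$ be $\Gamma$-closed, let $k\in\gw$, and let $F_i$ for $i\in\gw$ be $A$-free sets of size at most $k$. Then $F_i\cup F_j$ is $A$-free for some $i\neq j$.
\end{proposition}

\begin{proof}
Define a partial function $s_i$ from the disjoint union of $X$ and $X/A$ to $2$. It takes value $1$ at the points of $F_i$ and at their cosets. It takes value $0$ at the points forming a hyperedge with two points of $F_i$, and at the cosets linked to a coset meeting $F_i$. These demands are consistent as $F_i$ is $A$-free, and $|s_i|\leq m$ for $m=2k+dk^2+dk$.

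A random assignment of zeros and ones extends $s_i$ with probability at least $2^{-m}$. So among any $2^m+1$ indices there are $i\neq j$ such that $s_i\cup s_j$ is a function. Then $F_i\cup F_j$ contains no linked pair. It contains no hyperedge either, since two of its points would lie in one of the two sets and the third would receive both values.
\end{proof}

\begin{proposition}
\label{layerproposition}
Let $A\subseteq B$ be $\Gamma$-closed and let $I$ be a linear order. Suppose that $B\setminus A=\bigcup_{i\in I}(B_i\setminus A_i)$, where $A\subseteq A_i\subseteq B_i$ are $\Gamma$-closed and $B_i\subseteq A_j$ whenever $i<j$. If $h_i$ is a coloring of $B_i$ over $A_i$ for each $i$, then $\bigcup_ih_i$ is a coloring of $B$ over $A$.
\end{proposition}

\begin{proof}
Suppose that $e\subseteq B\setminus A$ is monochromatic and is a hyperedge or a pair linked over $A$. Take the largest $i$ such that $e$ meets $B_i\setminus A_i$. Then $e\subseteq A_i\cup F$ for a fiber $F$ of $h_i$. Since pairs linked over $A$ are linked over $A_i$, this contradicts $(*)$.
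\end{proof}

\begin{corollary}
\label{zfccorollary}
\textnormal{(ZFC)} For all $\Gamma$-closed $A\subseteq B$ there is a coloring of $B$ over $A$.
\end{corollary}

\begin{proof}
Use induction on $|B|$. If $B$ is countable, any injection works. Otherwise, write $B$ as the union of a continuous well-ordered chain of smaller $\Gamma$-closed groups starting at $\{0\}$. The induction hypothesis and Proposition~\ref{layerproposition} give a coloring $h$ of $B$ over $\{0\}$. The graph of linked proper cosets of $A$ has no loops and has degree at most $d$, so it has a coloring $h'$ with $d+1$ colors. The map $y\mapsto\langle h(y),h'(y+A)\rangle$ on $B\setminus A$ has countably many fibers, all $A$-free.
\end{proof}

\section{Forcing with cubes}
\label{cubesection}

Give $\mathcal{P}(\gw\times\gw)$ its usual compact topology and write $\oplus$ for symmetric difference. Identify a point $x$ with the sequence $\langle x_n\colon n\in\gw\rangle$ of its vertical sections. Write $x^n=\langle x_{n+k}\colon k\in\gw\rangle$ for its $n$-th tail, and $[x]=\{x\oplus u\colon u\subset\gw\times\gw\text{ finite}\}$.

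\begin{definition}
A \emph{block} is a nonempty finite subset of a column $\{n\}\times\gw$. A \emph{cube} is a set of the form $\{z\oplus\bigcup\mathcal{C}\colon\mathcal{C}\subseteq\mathcal{B}\}$, where $z\subseteq\gw\times\gw$ and $\mathcal{B}$ is a family of pairwise disjoint blocks, infinitely many in each column. The poset $Q$ consists of the cubes, ordered by inclusion.
\end{definition}

\noindent In this section, $M$ is a transitive model of ZFC which contains only countably many sets of reals. Cubes, names, and continuous functions are taken from $M$, and \emph{generic} means $Q$-generic over $M$.

Cubes are compact, and the points of a cube which agree with a given one of them on a finite set form a cube again. It follows that a generic filter consists of all cubes containing a certain point $x$, which we also call generic. Every cube contains a generic point. Write $\dot a[x]$ for the corresponding value of a name $\dot a$.

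Translation by a finite set is an automorphism of $Q$. Thus, if $x$ is generic, then every $x'\in[x]$ is generic and $M[x']=M[x]$. Also, $Q$ is the full support product of $\gw$ copies of one atomless poset, a copy for each column. By the product lemma, each tail $x^n$ is generic and $x_n\notin M[x^{n+1}]$.

Fix a recursive function $\pi\colon\gw\to\gw$ which takes each value infinitely often and satisfies $\pi(k)\leq k$.

\begin{definition}
A \emph{fusion sequence} is a sequence $\langle q_k,b_k\colon k\in\gw\rangle\in M$ such that
\begin{enumerate}
\item $q_k$ is a cube, $b_k$ is a block in column $\pi(k)$, and $q_k\oplus b_k=q_k$;
\item $q_{k+1}\subseteq q_k$, and all points of $q_{k+1}$ agree on $b_k$.
\end{enumerate}
Write $H_k$ for the group generated by $\{b_j\colon j<k\}$ under $\oplus$.
\end{definition}

\noindent The two items imply that the blocks $b_k$ are pairwise disjoint, and that for each $k$ the $2^k$ cubes $q_k\oplus u$ for $u\in H_k$ are pairwise disjoint. Their union $q_k\oplus H_k$ decreases with $k$, since $q_{k+1}\cup(q_{k+1}\oplus b_k)\subseteq q_k$. Now pick $z\in M\cap\bigcap_kq_k$ and let $r$ be the closure of $z\oplus\bigcup_kH_k$. This is a cube with blocks $b_k$ for $k\in\gw$, and
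\[
r\subseteq q_k\oplus H_k\subseteq q_0\qquad\text{for every }k\in\gw.
\]
Call $r$ a \emph{fusion} of the sequence. Its first application is of the kind familiar from Sacks and Silver forcing.

\begin{proposition}
\label{readingproposition}
Let $x$ be generic.
\begin{enumerate}
\item $M$ and $M[x]$ have the same $\gw_1$. Every point of $2^\gw\cap M[x]$ is $f(x)$ for a continuous function $f$ from a cube containing $x$ to $2^\gw$.
\item $2^\gw\cap\bigcap_nM[x^n]\subseteq M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both items are density arguments. Let a cube $q$ force that $\dot y$ is an $\gw$-sequence of ordinals. Build a fusion sequence below $q$ as follows. At stage $k$, shrink $q_k$ finitely many times so that every translate $q_k\oplus u$ for $u\in H_k$ decides $\dot y(k)$. Then let $b_k$ be any block of $q_k$ in column $\pi(k)$. Let $r$ be a fusion. For generic $x\in r$, the value $\dot y[x](k)$ depends only on which of these $2^k$ disjoint compact translates contains $x$. So $r$ forces that $\dot y$ is a continuous function of the generic point, and that its range is covered by a countable set of $M$. This proves (1).

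For (2), suppose that $q$ also forces $\dot y\in\bigcap_nM[\dot x^n]$. Before choosing $b_k$, shrink $q_k$ further so that each translate $q_k\oplus u$ forces $\dot y=\dot w[\dot x^{k+1}]$ for some name $\dot w$ depending on $k$ and $u$. For every generic $x\in r$, the points $x$ and $x\oplus b_k$ lie in the same translate, and they have the same $(k+1)$-st tail since $\pi(k)\leq k$. Hence $\dot y[x]=\dot y[x\oplus b_k]$. It follows that $\dot y$ has the same value at all points of $x\oplus H_k$. One of these points is in $q_k$, so $\dot y[x](k)$ is the value decided by $q_k$. The sequence of these values belongs to $M$.
\end{proof}

\begin{definition}
A name $\dot a$ is \emph{invariant} if $\dot a[x]=\dot a[x']$ for every generic $x$ and every $x'\in[x]$.
\end{definition}

\noindent Any object defined in $M[x]$ from $[x]$ and parameters in $M$ has an invariant name. The next proposition is the heart of the paper.

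\begin{proposition}
\label{keyproposition}
Let $\dot A$ be an invariant name for a $\Gamma$-closed group, let $x$ be generic, and let $y\in (X\cap M[x])\setminus\dot A[x]$. There are a cube $r\ni x$ and a continuous function $f\colon r\to 2^\gw$ such that $f(x)=y$ and $f''(r\cap[x])$ is $\dot A[x]$-free.
\end{proposition}

\begin{proof}
By Proposition~\ref{readingproposition}(1) and density, it is enough to start with a continuous function $f$ on a cube $q_0$ forcing $f(\dot x)\in X\setminus\dot A$, and find a cube $r\subseteq q_0$ forcing that $f''(r\cap[\dot x])$ is $\dot A$-free. In $M$, we build a fusion sequence such that
\[
q_k\Vdash f''(\dot x\oplus H_k)\text{ is }\dot A\text{-free}.
\]
This holds for $k=0$, as the set is a singleton.

To see that the recursion can be continued from $q_k$, take any generic $x\in q_k$ and list the blocks of $q_k$ in column $\pi(k)$ as $a_i$ for $i\in\gw$. The points $x\oplus a_i$ are generic, belong to $q_k$, and give $\dot A$ the same value $A$. So the sets $F_i=f''(x\oplus a_i\oplus H_k)$ are $A$-free and have size at most $2^k$. Proposition~\ref{pigeonproposition} gives $i\neq j$ such that $F_i\cup F_j$ is $A$-free. Let $b_k=a_i\cup a_j$ and $x'=x\oplus a_i$. Then
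\[
f''(x'\oplus H_{k+1})=F_i\cup F_j.
\]
By the forcing theorem, some cube $q_{k+1}\subseteq q_k$ containing $x'$ forces that $f''(\dot x\oplus H_{k+1})$ is $\dot A$-free. Shrink it so that its points agree on $b_k$.

Let $r$ be a fusion and let $x\in r$ be generic. For each $k$, the set $x\oplus H_k$ equals $x'\oplus H_k$ for some $x'\in q_k\cap[x]$. By invariance, its $f$-image is $\dot A[x]$-free. The increasing union of these images is $f''(r\cap[x])$.
\end{proof}

\begin{corollary}
\label{invariantcorollary}
Suppose that $M$ satisfies CH and $A\in M$ is a $\Gamma$-closed group countable in $M$. There is an invariant name for a coloring of $X\cap M[\dot x]$ over $A$.
\end{corollary}

\begin{proof}
In $M$, list all continuous functions from cubes to $2^\gw$ as $f_\beta\colon r_\beta\to 2^\gw$ for $\beta<\gw_1$, and fix injections $j_\gamma\colon\gamma\to\gw$ for $\gamma<\gw_1$. Work in $M[x]$. Let $Y_\beta=X\cap f_\beta''(r_\beta\cap[x])$, and for $\alpha<\gw_1$ let $A_\alpha$ be the $\Gamma$-closed group generated by $A\cup\bigcup_{\beta<\alpha}Y_\beta$. These groups are countable and have invariant names. They form a continuous chain which starts at $A$ and, by Proposition~\ref{readingproposition}(1), exhausts $X\cap M[x]$.

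For $y\in A_{\alpha+1}\setminus A_\alpha$, let $\beta(y)$ be the least $\beta$ such that $Y_\beta$ is $A_\alpha$-free and contains $y$. It exists by Proposition~\ref{keyproposition}. As $\gw_1$ is preserved, there is a least $\gamma<\gw_1$ above all $\beta(y)$ for $y\in A_{\alpha+1}\setminus A_\alpha$. Then $y\mapsto j_\gamma(\beta(y))$ is a coloring of $A_{\alpha+1}$ over $A_\alpha$. By Proposition~\ref{layerproposition}, the union of these maps is a coloring of $X\cap M[x]$ over $A$. It was defined from $[x]$ and parameters in $M$.
\end{proof}

\section{The coloring poset}
\label{posetsection}

Apart from notation, the following poset is that of \cite[Definition 4.1]{z:vitali}. Colors are elements of $\gw\times\gw$, and the first coordinate of a color is its \emph{height}. A partial function from $X$ to $\gw\times\gw$ is \emph{bounded} on a set $a$ if its values at points of $a$ have only finitely many heights.

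\begin{definition}
The conditions of $P$ are the $\Gamma$-colorings $p\colon A\to\gw\times\gw$, where $A$ is a countable $\Gamma$-closed group. Put $q\leq p$ if $q\supseteq p$ and $q$ is bounded on every proper coset of $\dom(p)$.
\end{definition}

\noindent If $p\in P$ and $h$ is a coloring of a $\Gamma$-closed group $B$ over $\dom(p)$, write $p*h$ for the extension of $p$ to $B$ which gives each new point $y$ the color $\langle 0,h(y)\rangle$. By $(*)$, this is a $\Gamma$-coloring. If $B$ is countable, it is a condition below $p$.

\begin{proposition}
\label{closedproposition}
$P$ is a $\sigma$-closed partial order, and the union of its generic filter is a $\Gamma$-coloring of all points of $X$ in the ground model.
\end{proposition}

\begin{proof}
If $r\leq q\leq p$, then a proper coset of $\dom(p)$ lies inside $\dom(q)$ or inside a proper coset of $\dom(q)$; either way $r$ is bounded on it. If $\langle p_n\colon n\in\gw\rangle$ is descending, then a coset of $\dom(p_n)$ which meets $\bigcup_m\dom(p_m)$ lies inside a single $\dom(p_m)$, so $\bigcup_mp_m$ is a lower bound. Finally, any point can be added to the domain of $p$ by passing to $p*h$ for a suitable injection $h$.
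\end{proof}

\begin{proposition}
\label{compatibilityproposition}
Conditions $p_0,p_1$ with domains $A_0,A_1$ are compatible if and only if $p_0\cup p_1$ is a function bounded on every proper coset of $A_0$ and on every proper coset of $A_1$.
\end{proposition}

\begin{proof}
Necessity is clear. For sufficiency, let $B$ be the $\Gamma$-closed group generated by $A_0\cup A_1$ and let $D=B\setminus(A_0\cup A_1)$. For $y\in D$, let $K(y)$ be the set of $n\in\gw$ for which there is a hyperedge $\{y_0,y_1,y\}$ with $y_0\in A_0$ and $y_1\in A_1$ such that $p_0(y_0)$ and $p_1(y_1)$ both have height $n$. If $y$ ranges over a proper coset $a$ of $A_0$, then by Proposition~\ref{linkproposition} the points $y_1$ in question lie in at most $d$ proper cosets of $A_0$. So $\bigcup_{y\in a\cap D}K(y)$ is finite. The same holds for proper cosets of $A_1$ by symmetry.

Extend $p_0\cup p_1$ to a function $q$ on $B$ which is injective on $D$ and gives each $y\in D$ a color of height $\min(\gw\setminus K(y))$. By the previous paragraph, $q$ is bounded on the proper cosets of $A_0$ and $A_1$. It remains to check that no hyperedge $e\subseteq B$ is monochromatic. If $e$ has two points in some $A_i$, then $e\subseteq A_i$, and $p_i$ is a $\Gamma$-coloring. If $e$ has two points in $D$, their colors differ. Otherwise $e=\{y_0,y_1,y\}$ with $y_i\in A_i$ and $y\in D$, and the three heights are not all equal by the definition of $K(y)$.
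\end{proof}

\begin{corollary}
\label{balancecorollary}
If $p_0,p_1\leq c$ and $\dom(p_0)\cap\dom(p_1)=\dom(c)$, then $p_0$ and $p_1$ are compatible. In ZFC, $P$ is a balanced Suslin forcing.
\end{corollary}

\begin{proof}
A proper coset of $\dom(p_i)$ meets $\dom(p_0\cup p_1)$ either in the empty set or in a proper coset of $\dom(c)$ contained in $\dom(p_{1-i})$. So Proposition~\ref{compatibilityproposition} applies.

Code conditions by their enumerations. The set of conditions is Borel, because injective Borel maps have Borel ranges. The ordering is Borel, and by Proposition~\ref{compatibilityproposition} so is compatibility. Thus $P$ is Suslin.

Balance \cite[Chapter 5]{gst} asks for a virtual condition below each $p\in P$ such that any two stronger conditions from mutually generic extensions are compatible. Take $c=p*h$, where $h$ is a coloring of $X$ over $\dom(p)$ from Corollary~\ref{zfccorollary}. It becomes a condition below $p$ when $X$ is collapsed, and so it is a virtual condition. Mutually generic extensions have only ground model reals in common, so the first part of the corollary shows that $c$ is as required.
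\end{proof}

\section{The preservation proofs}
\label{finalsection}

Let $\kappa$ be inaccessible in $V$, and let $W$ be the choiceless Solovay model, that is, $V(\mathbb{R})$ as computed in a $\coll(\gw,{<}\kappa)$-extension of $V$. A \emph{small extension} of a model is a generic extension of it by a poset of size less than $\kappa$, with the generic filter in $W$. A \emph{small model} is a small extension of $V$.

\begin{fact}[\cite{solovay}, {\cite[Chapter 26]{jech}}]
\label{solovayfact}
\leavevmode
\begin{enumerate}
\item $W$ satisfies ZF+DC, and each of its elements is definable in $W$ from a real and an element of $V$.
\item If $M$ is a small model, then its sets of size less than $\kappa$ are countable in $W$, its small extensions are small models, and each real of $W$ lies in one of them.
\item For every formula $\phi$ there is a formula $\phi^*$ such that for all small models $M$ and all $a\in M$, $W\models\phi(a)$ if and only if $M\models\phi^*(a,\kappa)$.
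\end{enumerate}
\end{fact}

\noindent The model for Theorem~\ref{maintheorem} is $W[G]$, where $G\subset P$ is generic over $W$. It is a balanced extension by Corollary~\ref{balancecorollary}. Over a model of DC, a $\sigma$-closed forcing preserves DC and adds no $\gw$-sequences of ground model elements. Item (1) of the theorem therefore follows from Proposition~\ref{closedproposition}.

From now on, work in $W$, and let $\Vdash$ refer to $P$. The remaining two items use the following standard consequence of balance \cite{gst}, whose proof we include.

\begin{proposition}
\label{decisionproposition}
Let $M$ be a small model and let $c\in M$ be a condition with domain $X\cap M$. Let $\sigma$ be a $P$-name, definable from parameters in $M$, which $c$ forces to be a nonempty countable set of reals. Then $c\Vdash\sigma=\check S$ for some $S\subseteq M$.
\end{proposition}

\begin{proof}
Call $\langle p,s\rangle$ a \emph{witness} if $p\leq c$, $s$ is an $\gw$-sequence of reals, and $p\Vdash\sigma=\rng(\check s)$. The conditions occurring in witnesses are dense below $c$. So it suffices to show that any two witnesses $\langle p_0,s_0\rangle$ and $\langle p_1,s_1\rangle$ satisfy $\rng(s_0)=\rng(s_1)\subseteq M$.

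Let $N$ be a small extension of $M$ containing both. By Fact~\ref{solovayfact}(3) and the forcing theorem, there is a poset $R\in M$ of size less than $\kappa$ such that every $R$-extension of $M$ in $W$ contains a witness. Let $g\subset R$ be generic over $N$, and take a witness $\langle p,s\rangle\in M[g]$. By mutual genericity, all reals of $N\cap M[g]$ are in $M$. Corollary~\ref{balancecorollary} shows that $p$ is compatible with each of $p_0$ and $p_1$. Thus $\rng(s_0)=\rng(s)=\rng(s_1)$, and this set consists of reals of $N\cap M[g]$.
\end{proof}

Given $p\in P$ and a $P$-name $\tau$, call a small model $M$ \emph{suitable} if it contains an enumeration of $p$ and parameters defining $\tau$, and satisfies CH. Such a model exists: use Fact~\ref{solovayfact} to meet the first two demands, and then force with $\coll(\gw_1,2^\gw)$. Section~\ref{cubesection} applies to $M$, and its $Q$-extensions are small models.

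\begin{proposition}
$W[G]$ contains no Vitali set.
\end{proposition}

\begin{proof}
Suppose that $p$ forces $\tau$ to be a Vitali set, and let $M$ be suitable. Let $\dot h$ be the invariant name given by Corollary~\ref{invariantcorollary} for $A=\dom(p)$. For generic $x$, the condition $c_x=p*\dot h[x]\leq p$ belongs to $M[x]$, has domain $X\cap M[x]$, and depends only on $[x]$.

Fix a recursive bijection $\nu\colon\gw\times\gw\to\gw$ and put $t(x)=\sum_{i\in x}3^{-\nu(i)}$. Take a generic $x$ and apply Proposition~\ref{decisionproposition} to $M[x]$, $c_x$, and the name for $\tau\cap(t(x)+\mathbb{Q})$. This gives a rational $\rho$ such that
\[
c_x\Vdash t(x)+\rho\in\tau.
\]
By Fact~\ref{solovayfact}(3) and the forcing theorem, the displayed statement holds for all generic points of some cube containing $x$. In particular, it holds for $x\oplus b$, where $b$ is a block of that cube. But $c_{x\oplus b}=c_x$. So $c_x$ forces into $\tau$ both $t(x)+\rho$ and $t(x\oplus b)+\rho$, whose difference is a nonzero rational. This is a contradiction.
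\end{proof}

\begin{proposition}
$W[G]$ contains no complete countable section for $\mathbb{E}_1$.
\end{proposition}

\begin{proof}
Suppose that $p$ forces $\tau$ to be such a section, and let $M$ be suitable. By Corollary~\ref{zfccorollary}, $M$ contains a coloring $h$ of $X\cap M$ over $\dom(p)$, and a $Q$-name $\dot k$ for a coloring of $X\cap M[\dot x]$ over $X\cap M[\dot x^1]$. Take a generic $x$ and write $M_n=M[x^n]$. Since $x^m$ is generic, $\dot k[x^m]$ is a coloring of $X\cap M_m$ over $X\cap M_{m+1}$. Let
\[
h_n=h\cup\bigcup_{m\geq n}\dot k[x^m].
\]
This function is computed from $x^n$ and parameters in $M$, so it belongs to $M_n$. By Proposition~\ref{readingproposition}(2), its domain is all of $(X\cap M_n)\setminus\dom(p)$. By Proposition~\ref{layerproposition}, with the layer of $h$ at the bottom and the others in reverse order of $m$, it is a coloring of $X\cap M_n$ over $\dom(p)$. The conditions $c_n=p*h_n$ satisfy $c_0\leq c_n\leq p$, because all their colors outside $\dom(p)$ have height $0$.

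Identify $\mathcal{P}(\gw)$ with the Cantor set, so that $x\in\mathbb{R}^\gw$. Let $\sigma$ be the name for the intersection of $\tau$ with the $\mathbb{E}_1$-class of $x$. For every $n$, this class is definable from $x^n$ and $n$, so Proposition~\ref{decisionproposition} gives a set $S_n\subseteq M_n$ with $c_n\Vdash\sigma=\check S_n$. As $c_0\leq c_n$, all these sets are equal to $S_0$. Pick $z\in S_0$ and $n$ such that $z_n=x_n$. Then $z\in S_{n+1}\subseteq M_{n+1}$, while $x_n\notin M_{n+1}$. This contradiction proves the proposition and completes the proof of Theorem~\ref{maintheorem}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ceder}
J.~Ceder.
Finite subsets and countable decompositions of Euclidean spaces.
\emph{Rev. Roumaine Math. Pures Appl.}, 14:1247--1251, 1969.

\bibitem{jech}
T.~Jech.
\emph{Set Theory}. Third millennium edition, Springer, Berlin, 2003.

\bibitem{kz}
J.~Kowalczyk and J.~Zapletal.
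More on the Boolean Prime Ideal Theorem.
arXiv:2607.16747, 2026.

\bibitem{gst}
P.~B. Larson and J.~Zapletal.
\emph{Geometric Set Theory}. Mathematical Surveys and Monographs 248, American Mathematical Society, Providence, 2020.

\bibitem{solovay}
R.~M. Solovay.
A model of set-theory in which every set of reals is Lebesgue measurable.
\emph{Ann. of Math.}, 92:1--56, 1970.

\bibitem{z:idealized}
J.~Zapletal.
\emph{Forcing Idealized}. Cambridge Tracts in Mathematics 174, Cambridge University Press, Cambridge, 2008.

\bibitem{z:vitali}
J.~Zapletal.
Triangles and Vitali sets.
arXiv:2310.01759, 2023.

\bibitem{z:independence}
J.~Zapletal.
Independence relations in the Solovay model II.
arXiv:2606.27011, 2026.

\bibitem{z:bpi}
J.~Zapletal.
The Boolean prime ideal theorem and Vitali sets.
arXiv:2609.17087, 2026.

\end{thebibliography}

\end{document}
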